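\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sB}{\mathcal B}\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}\newcommand{\sH}{\mathcal H}
\newcommand{\sJ}{\mathcal J}\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}\newcommand{\sT}{\mathcal T}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}\newcommand{\Z}{\mathbb Z}
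\newcommand{\Fil}{\mathrm{fil}}\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Ker}{\operatorname{Ker}}\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ext}{\operatorname{Ext}}\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{On Kato's ramification filtration for normal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal $F$-finite scheme of characteristic $p>0$, let $U$ be a regular dense open subscheme, and let $D$ be an effective Weil divisor supported outside $U$. For $X$ regular with simple normal crossing boundary, Majumder identified Kato's subgroup $\Fil_DH^{q+1}(U,\Z/p^m(q))$ with the first hypercohomology group of a two term complex of coherent de Rham--Witt sheaves. We remove both hypotheses: for all $X,U,D,q$ and $m$, the subgroup is computed by a three term complex of coherent sheaves. Three cannot be lowered to two, even for $X=\A^3$.

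If $U\to X$ is affine, an explicit two term complex does the same once the multiplicities of $D$ are at least $cp^m$, where $c$ depends only on $(X,U)$. The order $p^m$ is optimal. As applications, we obtain a finiteness theorem over finite fields which needs no resolution of singularities, a computation of the graded quotients of the filtration, and uniform bounds for the ramification along traits.
\end{abstract}

\maketitle

\section*{Notations}

We fix a prime $p$. All schemes are Noetherian separated $\F_p$-schemes, and sheaves and cohomology are taken in the \'etale topology. The integers $q\ge0$ and $m\ge1$ are arbitrary unless we specify them.

The letters $F,V,R,d$ denote the operators of the de Rham--Witt complex \cite{Ill}, $C$ denotes the Cartier operator, and $[\,\cdot\,]$ denotes the Teichm\"uller map. We write $\sigma$ for the ring endomorphism of $W_m\sO$ which raises each coordinate to the $p$-th power. For a regular scheme $Y$ we put
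\[
H^{q+1}_m(Y)=H^{q+1}(Y,\Z/p^m(q))=H^1(Y,W_m\Omega^q_{Y,\log}).
\]
For $D=\sum n_iE_i$ we put $D/p^a=\sum\lfloor n_i/p^a\rfloor E_i$. A two (resp. three) term complex sits in degrees $0,1$ (resp. $0,1,2$). SNCD stands for simple normal crossing divisor.

\section*{Introduction}

The groups $H^{q+1}_m(U)$ describe the $p$-power torsion characters of the fundamental group of $U$ when $q=0$, and they govern the $p$-power torsion of the Brauer group when $q=1$. Wild ramification makes them very large when $U$ is not proper. One studies them by choosing a compactification and bounding the Swan conductors along the boundary. Every smooth variety has a normal compactification, but in characteristic $p$ it is not known to have a regular one. Our purpose is to describe the subgroups of bounded ramification by coherent sheaves on an arbitrary normal compactification.

\subsection*{Ramification theory}
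The following setting is used throughout. Let $X$ be a normal integral $F$-finite scheme with function field $K$, and let $j\colon U\hookrightarrow X$ be a nonempty regular open subscheme. Let $E_1,\dots,E_r$ be the components of $X\setminus U$ of codimension one, and put $E=\sum E_i$. Let $D=\sum n_iE_i$ with $n_i\ge0$. We denote by $K_i$ the Henselization of $K$ along $E_i$. Kato's local filtration \cite{Kat} gives the subgroup
\[
\Fil_DH^{q+1}_m(U)=\{\chi\in H^{q+1}_m(U):\ \chi|_{K_i}\in\Fil_{n_i}H^{q+1}_m(K_i)\text{ for all }i\}.
\]
For $X'$ \'etale over $X$ and $U'=U\times_XX'$, we define $\Fil_DH^{q+1}_m(U')$ by pulling back $D$.

Suppose for a moment that $X$ is regular and $X\setminus U$ is an SNCD. Majumder \cite{Maj} extended Brylinski's filtration of Witt vectors to subsheaves $\Fil_DW_m\Omega^q_U\subset j_*W_m\Omega^q_U$. His main theorem says that $\Fil_DH^{q+1}_m(U)$ is the first hypercohomology group of
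\[
W_m\sF^q_D=\bigl[Z_1\Fil_DW_m\Omega^q_U\xrightarrow{\,1-C\,}\Fil_DW_m\Omega^q_U\bigr],
\]
where $Z_1$ denotes the kernel of $F^{m-1}d$. For $q=0$ and smooth varieties this goes back to Kerz and Saito \cite{KS1}. Krishna and Majumder \cite{KM} developed the theory further under the same hypotheses on $X$ and $U$.

The strength of this theorem comes from the coherence of the two terms, so we make coherence part of the problem.

\begin{defn}
A \emph{coherent model} of $\Fil_DH^{q+1}_m$ is a bounded complex $\sG$ of sheaves on $X$ with a morphism $\sG\to Rj_*W_m\Omega^q_{U,\log}$ in the derived category, subject to two conditions.
\begin{enumerate}
\item The terms of $\sG$ are coherent $W_m\sO_X$-modules, and $\sH^i(\sG)=0$ for $i\neq0,1$. The differentials, like $1-C$, need not be linear.
\item For every $X'$ \'etale over $X$, the morphism induces isomorphisms
\[
\HH^0(X',\sG)\cong H^0(U',W_m\Omega^q_{U',\log}),\qquad \HH^1(X',\sG)\cong\Fil_DH^{q+1}_m(U').
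\]
\end{enumerate}
\end{defn}

Thus $W_m\sF^q_D$ is a two term coherent model in the normal crossing case. Our main result imposes no condition on the singularities of $X$ or of the boundary.

\begin{main}[Theorem \ref{thm:three}]\label{A}
For all $X,U,D,q,m$ as above, $\Fil_DH^{q+1}_m$ has a three term coherent model $W_m\sG^q_D$. In particular,
\[
\HH^1(X,W_m\sG^q_D)\cong\Fil_DH^{q+1}(U,\Z/p^m(q)).
\]
\end{main}

\subsection*{Two term complexes}
Since $X$ is normal and excellent, there is a regular open subscheme $u\colon X^\circ\hookrightarrow X$ containing $U$ such that $X^\circ\setminus U$ is an SNCD and $X\setminus X^\circ$ has codimension at least two. We fix one, and we extend Majumder's sheaves from $X^\circ$ to $X$ by $u_*$, keeping their names. They are cut out by conditions at the generic points of $E$ \cite[Thm.~4.3.17(1)]{Maj}, so the choice of $X^\circ$ does not matter.

The complex $W_m\sF^q_D$ now makes sense on $X$, but in general it computes the wrong group. This already happens for three lines through a point of the plane (Example \ref{ex:lines}). To repair it, we allow a form to have larger poles provided that its differential does not. For $D\le D^+\le pD$ we put
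\begin{gather*}
\Fil_{D,D^+}W_m\Omega^q_U=\{\omega\in\Fil_{D^+}W_m\Omega^q_U:\ F^{m-1}d\omega\in\Fil_D\Omega^{q+1}_U\},\\
W_m\sF^q_{D,D^+}=\bigl[Z_1\Fil_{D^+}W_m\Omega^q_U\xrightarrow{\,1-C\,}\Fil_{D,D^+}W_m\Omega^q_U\bigr].
\end{gather*}
For $q=0$ and $D^+=pD$, this enlargement is the first step of the Frobenius saturation of Kato and Russell \cite{KR}.

\begin{main}[Theorem \ref{thm:two}]\label{B}
Assume that $j$ is affine, for instance that $X\setminus U$ is the support of an effective Cartier divisor. There is an integer $c\ge1$, depending only on $(X,U)$, such that $W_m\sF^q_{D,D^+}$ is a coherent model of $\Fil_DH^{q+1}_m$ whenever $D+cp^mE\le D^+\le pD$. In particular,
\[
\HH^1(X,W_m\sF^q_{D,pD})\cong\Fil_DH^{q+1}(U,\Z/p^m(q))\qquad\text{for all }D\ge cp^mE.
\]
\end{main}

In the same range, Theorem \ref{thm:two} determines exactly when $W_m\sF^q_D$ itself is a coherent model.

One would like to have some two term model for every $D$. The next result rules this out, even in a weak sense. We say that $\Fil_DH^{q+1}_m$ has a \emph{two term description} if the presheaf $X'\mapsto\Fil_DH^{q+1}_m(U')$ is isomorphic to $X'\mapsto\HH^1(X',\sG)$ for some two term complex $\sG$. Here the terms may be any quasi-coherent $W_l\sO_X$-modules, for any $l$, and the differential may be any additive map of sheaves.

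\begin{main}[\S\ref{sec:sharp}]\label{C}
In each case below, $X$ is a normal affine variety over a finite field, and for every $m\ge1$ there is no two term description of $\Fil_DH^{q+1}_m$.
\begin{enumerate}
\item Given $q,n\ge0$: a suitable $X$ of dimension $q+2$, the complement $U$ of a prime principal divisor $E$, and any $D$ with $0\le D\le np^mE$.
\item Given $q\ge0$: a suitable pair $(X,U)$ with $X\setminus U$ of codimension two, so that $D=E=0$.
\item $X=\A^3$, the complement $U$ of the cone over an ordinary plane cubic, $q=1$ and $D=0$.
\end{enumerate}
\end{main}

So the length three in Theorem \ref{A} is optimal, even for smooth $X$. In Theorem \ref{B}, the factor $p^m$ cannot be replaced by one of smaller order, the constant must depend on $(X,U)$, and the hypothesis on $j$ cannot be dropped.

\subsection*{First application: Finiteness over finite fields}
If $X$ is proper over a finite field, Theorem \ref{A} shows that $\Fil_DH^{q+1}_m(U)$ is finite for all $q$ (Corollary \ref{cor:finite}). It follows that the $p^m$-torsion of the Brauer group with modulus is finite, and so is that of $\Br(X_{\rm reg})$. The normal crossing case is in \cite[\S6.3]{Maj}. For $q=0$, finiteness theorems of this kind belong to class field theory; see \cite{KS2,GK}.

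\subsection*{Second application: Graded quotients}
The operator $F^{m-1}d$ defines Kato's refined Swan conductor. It was globalized on normal crossing pairs in \cite{KLS} for $q=0$ and in \cite{KM} for all $q$. For large moduli, Corollary \ref{cor:graded} uses it to compute the quotients of the filtration on any normal affine scheme with $U$ affine.

\subsection*{Third application: Ramification along traits}
Kato's filtration is functorial for morphisms of normal crossing pairs \cite{KM}. Corollary \ref{cor:trait} gives a substitute on normal schemes: a bound $D$ at the generic points of $E$ implies a bound along every trait, with an error independent of $D$.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} recalls the results of \cite{Maj} which we apply on $X^\circ$. Passing from $X^\circ$ to $X$ amounts to understanding the kernel of $1-C$ on a first direct image under $u$. This direct image is usually not coherent. For normal crossings the corresponding kernel vanishes, by a power series computation \cite[Lem.~5.2.3]{Maj}. In general it does not vanish, and Section \ref{sec:bound} bounds its annihilator instead. Section \ref{sec:three} combines this bound with an argument of Gabber to prove Theorem \ref{A}. Sections \ref{sec:two} and \ref{sec:sharp} prove Theorems \ref{B} and \ref{C}, and Section \ref{sec:app} contains the applications.

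\section{Preliminaries}\label{sec:prelim}

In this section we state the known results that we need and isolate the sheaf which has to be controlled.

\subsection{Modules over Witt vectors}
We use the following standard facts (see \cite[0.1.5]{Ill} and \cite[Appendix]{LZ}). Since $X$ is $F$-finite, $W_mX=(|X|,W_m\sO_X)$ is a Noetherian scheme and $\sigma$ is finite. An \'etale map $A\to A'$ induces an \'etale map $W_m(A)\to W_m(A')$ and an isomorphism $W_m(A')\otimes_{W_m(A),\sigma}W_m(A)\cong W_m(A')$.

Consequently, a quasi-coherent $W_m\sO_X$-module defines an \'etale sheaf without higher cohomology on affine schemes. A $\sigma$-linear map $\sM\to\sN$, that is, a linear map $\sM\to\sigma_*\sN$, defines a map of \'etale sheaves. Kernels and inverse images of submodules under such maps commute with \'etale base change, as do the functors $R^iu_*$.

\subsection{The filtered de Rham--Witt complex}
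On the regular scheme $U$ one has $Z_1W_m\Omega^q_U=F(W_{m+1}\Omega^q_U)=\Ker(F^{m-1}d)$, and $C$ is characterized by $CF=R$. One also has $B_m\Omega^{q+1}_U=F^{m-1}d(W_m\Omega^q_U)$, and the kernel of $C^{m-1}$ on this sheaf is $B_{m-1}\Omega^{q+1}_U$. The sheaf $W_m\Omega^q_U$ injects into its generic stalk. See \cite[Ch.~1 and \S3.2]{Maj}.

Now work on $X^\circ$, and let $D$ be any divisor supported on $E$. The sheaf $\Fil_DW_m\sO_U$ consists of the vectors $\sum_{n<m}V^n[a_n]$ with $a_n^{p^{m-1-n}}\in\sO(D)$ for all $n$, and
\[
\Fil_DW_m\Omega^q_U=\Fil_DW_m\sO_U\cdot W_m\Omega^q(\log E)+d(\Fil_DW_m\sO_U)\cdot W_m\Omega^{q-1}(\log E).
\]
These definitions commute with \'etale base change.

\begin{prop}[{\cite[Lem.~1.2.8, 2.1.7, 4.3.2--4.3.5, 6.1.2, 6.3.2]{Maj}}]\label{prop:known}
The following hold on $X^\circ$.
\begin{enumerate}
\item $\Fil_DW_m\Omega^q_U$ is a coherent $W_m\sO$-module which increases with $D$. One has $\Fil_0W_m\Omega^q_U=W_m\Omega^q(\log E)$. The sheaf $\Fil_D\Omega^q_U=\Omega^q(\log E)(D)$ is locally free.
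\item $d,F,V$ preserve $\Fil_D$. Moreover $R(\Fil_D)=\Fil_{D/p}$ and $\Fil_D\cdot\Fil_{D'}\subset\Fil_{D+D'}$.
\item $C$ maps $Z_1\Fil_DW_m\Omega^q_U$ into $\Fil_{D/p}W_m\Omega^q_U$.
\item The sheaf $B_m\Fil_D\Omega^{q+1}_U:=F^{m-1}d(\Fil_DW_m\Omega^q_U)$ equals $\Fil_D\Omega^{q+1}_U\cap j_*B_m\Omega^{q+1}_U$.
\item With $\sO$ acting through Frobenius, $\Fil_D\Omega^{q+1}_U/B_1\Fil_D\Omega^{q+1}_U$ is locally free. Hence so is $B_1\Fil_D\Omega^{q+1}_U$.
\item $W_m\sF^q_0$ is quasi-isomorphic to $j_*W_m\Omega^q_{U,\log}$.
\end{enumerate}
\end{prop}

\begin{thm}[{\cite[Thm.~5.2.6]{Maj}, \cite{KM}}]\label{thm:Maj}
Suppose that $X$ is regular, $X\setminus U$ is an SNCD and $D\ge0$. Then restriction to $U$ gives an isomorphism $\HH^1(X,W_m\sF^q_D)\cong\Fil_DH^{q+1}_m(U)$.
\end{thm}

\subsection{The obstruction sheaf}
From now on $D\ge0$. We use the following abbreviations for sheaves \emph{on $X^\circ$}:
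\[
\sP_D=\Fil_DW_m\Omega^q_U,\qquad\sZ_D=Z_1\Fil_DW_m\Omega^q_U,\qquad\sB_{m,D}=B_m\Fil_D\Omega^{q+1}_U.
\]
We give $\sP_D$ its usual module structure. The other two are made into coherent $W_m\sO$-modules by the exact sequence
\begin{equation}\label{eq:ZB}
0\to\sZ_D\to\sigma_*\sP_D\xrightarrow{F^{m-1}d}\sB_{m,D}\to0.
\end{equation}
Thus $[x]$ acts on $\sZ_D$ as multiplication by $[x]^p$, and on $\sB_{m,D}$ as multiplication by $x^{p^m}$. With these conventions \emph{$C$ is linear}, because $CF=R$, and \emph{the inclusion $\iota\colon\sZ_D\to\sP_D$ is $\sigma$-linear}. We put
\[
\sK_D=\tau_{\le1}Ru_*\bigl[\sZ_D\xrightarrow{\,\iota-C\,}\sP_D\bigr].
\]
Restriction to $U$ gives a morphism $\sK_D\to Rj_*W_m\Omega^q_{U,\log}$.

\begin{lem}\label{lem:model}
A bounded complex with coherent terms which is quasi-isomorphic to $\sK_D$ is a coherent model of $\Fil_DH^{q+1}_m$.
\end{lem}

\begin{proof}
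Let $X'$ be \'etale over $X$ and put $X'^\circ=X'\times_XX^\circ$. For $i\le1$ we have $\HH^i(X',\sK_D)=\HH^i(X'^\circ,W_m\sF^q_D)$. All points of codimension one of $X'$ lie in $X'^\circ$, so Theorem \ref{thm:Maj} gives the assertion about $\HH^1$. The kernel of $\iota-C$ on $\sZ_D$ is contained in $j_*W_m\Omega^q_{U,\log}$, and equality holds by Proposition \ref{prop:known}(6). This gives the assertion about $\HH^0$.
\end{proof}

For a two term complex $\sF$ on $X^\circ$, put $\sQ(\sF)=\Ker(R^1u_*\sF^0\to R^1u_*\sF^1)$. There is a functorial exact sequence
\begin{equation}\label{eq:five}
0\to R^0u_*\sF\to u_*\sF^0\to u_*\sF^1\to R^1u_*\sF\to\sQ(\sF)\to0.
\end{equation}
Hence the cone of $[u_*\sF^0\to u_*\sF^1]\to\tau_{\le1}Ru_*\sF$ is $\sQ(\sF)[-1]$. We shall study the two subsheaves
\[
\sQ_D=\Ker(\iota-C),\qquad\sT_D=\Ker(\iota)
\]
of $R^1u_*\sZ_D$, where both maps take values in $R^1u_*\sP_D$. The first is only a sheaf of abelian groups. The second is a quasi-coherent module, and \eqref{eq:ZB} gives
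\begin{equation}\label{eq:T}
\sT_D\cong\Coker\bigl(F^{m-1}d\colon u_*\sigma_*\sP_D\to u_*\sB_{m,D}\bigr).
\end{equation}

\section{A uniform bound for the obstruction}\label{sec:bound}

In this section $X=\Spec A$ is affine, and $H^i(-)$ stands for $H^i(X^\circ,-)$. Our goal is to find an annihilator of $\sQ_D$ which does not depend on $q$, $m$ or $D$.

At each point of $X^\circ$, the free module $\Omega^1(\log E)$ is generated by logarithmic differentials of units and of equations of components of $E$. By Nakayama's lemma it has a basis of such differentials. We can therefore choose nonzero $x_1,\dots,x_s\in A$ with
\[
X^\circ=X_{x_1}\cup\dots\cup X_{x_s}
\]
such that on each $X_{x_i}$ the sheaf $\Omega^1(\log E)$ has a basis $\dlog t_1,\dots,\dlog t_N$, where the $t_k$ are units on $U\cap X_{x_i}$. Here $N=\dim_K\Omega^1_K$. Let $x$ be one of the $x_i$. Recall that a homomorphism over $X_x$ between coherent sheaves on $X^\circ$ extends to $X^\circ$ after multiplication by a power of $x$.

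\begin{lem}\label{lem:lift}
There is an integer $a\ge1$ such that for all $q,m$ and $D$,
\begin{enumerate}
\item $x^{pa}H^0(\sB_{1,D})\subset dH^0(\Fil_D\Omega^q_U)$;
\item $x^aH^0(\Fil_{D/p^{m-1}}\Omega^q_U)\subset R^{m-1}H^0(\Fil_DW_m\Omega^q_U)$.
\end{enumerate}
Here the powers of $x$ act by ordinary multiplication of forms.
\end{lem}

\begin{proof}
Both assertions persist when $a$ is increased, and they are trivial for $q>N$.

(1) Write $D=D_0+pD_1$ with $0\le D_0\le(p-1)E$. By Proposition \ref{prop:known}(5), the linear surjection $d\colon\sigma_*\Fil_{D_0}\Omega^q_U\to\sB_{1,D_0}$ splits on the affine scheme $X_x$. So for some $a$ there is a linear map $h$ in the opposite direction, defined on $X^\circ$, with $dh(\beta)=x^{pa}\beta$. There are only finitely many pairs $(q,D_0)$, so one $a$ works for all of them. Tensoring this surjection with the line bundle $\sO_{X^\circ}(D_1)$ gives the corresponding surjection for $D$. The map $h\otimes\mathrm{id}$ then proves (1).

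(2) We first claim that $\theta_k=[x]\dlog[t_k]$ is a section of $W_m\Omega^1(\log E)$ on $X^\circ$. The local rings of $X^\circ$ are factorial. In such a ring, $t_k$ is a unit times a product of integral powers of prime elements $\pi$, each of which defines a component of $E$ or divides $x$. In the second case $[x]\dlog[\pi]=[x/\pi]\,d[\pi]$ is regular. The claim follows.

The forms $\dlog t_I$ with $|I|=q$ are a basis of $\Omega^q(\log E)$ on $X_x$. Choose $a'$ such that all the coordinate maps $\Omega^q(\log E)\to\sO$, for $q\le N$, extend to $X^\circ$ after multiplication by $x^{a'}$. Let $\omega=\sum f_I\dlog t_I$ be a section of $\Omega^q(\log E)(D/p^{m-1})$ on $X^\circ$. Then $x^{a'}f_I\in H^0(\sO(D/p^{m-1}))$, and hence $[x^{a'}f_I]\in H^0(\Fil_DW_m\sO_U)$. Let $\theta_I$ be the product of the $\theta_k$ for $k\in I$. The form $\sum[x^{a'}f_I]\theta_I$ lies in $H^0(\Fil_DW_m\Omega^q_U)$ and lifts $x^{a'+q}\omega$. So any $a\ge a'+N$ works.
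\end{proof}

We fix one $a$ which works for all of $x_1,\dots,x_s$.

\begin{prop}\label{prop:T}
For all $q,m$ and $D$, the module $\sT_D$ is annihilated by $[x]^{4a}$.
\end{prop}

\begin{proof}
Put $I_m=F^{m-1}dH^0(\Fil_DW_m\Omega^q_U)$. By \eqref{eq:T}, we have to show that
\[
x^{4ap^m}H^0(\sB_{m,D})\subset I_m.
\]
The group $I_m$ is stable under multiplication by $x^{p^m}$. It contains $I_{m-1}$ because $FdV=d$. We use induction on $m$; the case $m=1$ is Lemma \ref{lem:lift}(1).

Let $m\ge2$ and $\beta\in H^0(\sB_{m,D})$. Since $C^{m-1}F^{m-1}d=dR^{m-1}$, the form $C^{m-1}\beta$ is a section of $\sB_{1,D/p^{m-1}}$. By Lemma \ref{lem:lift}(1) we can write $x^{pa}C^{m-1}\beta=d\omega$ with $\omega\in H^0(\Fil_{D/p^{m-1}}\Omega^q_U)$. By Lemma \ref{lem:lift}(2) we can write $x^{pa}\omega=R^{m-1}\tilde\omega$ with $\tilde\omega\in H^0(\Fil_DW_m\Omega^q_U)$. Put
\[
\beta'=x^{2ap^m}\beta-F^{m-1}d\tilde\omega\in H^0(\sB_{m,D}).
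\]
Then $C^{m-1}\beta'=x^{2ap}C^{m-1}\beta-d(x^{pa}\omega)=0$. Hence $\beta'\in H^0(\sB_{m-1,D})$ by Proposition \ref{prop:known}(4). As $2ap\ge4a$, the induction hypothesis gives $x^{2ap^m}\beta'\in I_{m-1}$. Therefore
\[
x^{4ap^m}\beta=x^{2ap^m}\beta'+x^{2ap^m}F^{m-1}d\tilde\omega\in I_m.\qedhere
\]
\end{proof}

The main result of this section now follows by comparing the $\sigma$-linearity of $\iota$ with the linearity of $C$.

\begin{thm}\label{thm:bound}
Put $e=8a+1$. For all $q,m$ and $D$, every local section of $\sQ_D$ or of $\sT_D$ is annihilated in $R^1u_*\sZ_D$ by $[x_1]^e,\dots,[x_s]^e$.
\end{thm}

\begin{proof}
Only $\sQ_D$ remains to be treated. Let $\eta$ be a section of it on an affine scheme \'etale over $X$, and let $x=x_i$. The module $R^1u_*\sZ_D$ vanishes on $X_x$, so there is a least $n\ge0$ with $[x]^n\eta=0$. Then
\[
[x]^n\iota(\eta)=[x]^nC(\eta)=C([x]^n\eta)=0.
\]
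It follows that $\iota([x]^{\lceil n/p\rceil}\eta)=[x]^{p\lceil n/p\rceil}\iota(\eta)=0$. So $[x]^{\lceil n/p\rceil}\eta$ is a section of $\sT_D$. Proposition \ref{prop:T} and the minimality of $n$ give
\[
n\le\lceil n/p\rceil+4a\le(n+1)/2+4a.
\]
Hence $n\le e$.
\end{proof}

\section{The three term complex}\label{sec:three}

We return to an arbitrary $X$ and put $Z=X\setminus X^\circ$. In this section we resolve $\sQ_D$ by two coherent sheaves and deduce Theorem \ref{A}.

\subsection{Two finiteness lemmas}
The first lemma is standard commutative algebra.

\begin{lem}\label{lem:coh}
Let $\sM$ be a coherent $W_m\sO$-module on $X^\circ$ which injects into its generic stalk. Then $u_*\sM$ is coherent. If $\sJ\subset W_m\sO_X$ is a coherent ideal with zero locus $Z$, then the submodule of $R^1u_*\sM$ annihilated by $\sJ$ is coherent.
\end{lem}

\begin{proof}
We may assume $X=\Spec A$. Let $\sM_K$ be the generic stalk, and let $\mathfrak n$ be the nilpotent maximal ideal of $W_m(K)$. The submodules $\sM\cap\mathfrak n^i\sM_K$ form a finite filtration whose quotients are torsion free coherent $\sO_{X^\circ}$-modules. By clearing denominators, we can embed each quotient in a free module of finite rank. Normality gives $H^0(X^\circ,\sO)=A$. Hence $M=H^0(X^\circ,\sM)$ is finitely generated over $W=W_m(A)$.

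Let $J\subset W$ correspond to $\sJ$. We have $H^0_J(M)=H^1_J(M)=0$ and $H^2_J(M)=H^1(X^\circ,\sM)$. The spectral sequence $\Ext^i_W(W/J,H^k_J(M))\Rightarrow\Ext^{i+k}_W(W/J,M)$ gives
\[
\operatorname{Hom}_W(W/J,H^1(X^\circ,\sM))\cong\Ext^2_W(W/J,M),
\]
and the right side is finitely generated.
\end{proof}

The stabilization step in the next proof adapts Gabber's argument for Cartier modules (\cite[Lem.~13.1]{Gab}; see also \cite[Prop.~2.14]{BB}) to a pair of maps. The last step is the argument of Lang's theorem.

\begin{lem}\label{lem:stable}
Let $\phi,\psi\colon\sM\to\sN$ be maps of coherent $W_m\sO_X$-modules, where $\phi$ is $\sigma$-linear and $\psi$ is linear. There are coherent submodules $\sM_\infty\subset\sM$ and $\sN_\infty\subset\sN$ such that $\phi(\sM_\infty)\subset\sN_\infty=\psi(\sM_\infty)$ and the sequence of \'etale sheaves
\[
0\to\Ker(\phi-\psi\colon\sM\to\sN)\to\sM_\infty\xrightarrow{\,\phi-\psi\,}\sN_\infty\to0
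\]
is exact.
\end{lem}

\begin{proof}
Put $\sN_0=\sN$, $\sM_i=\phi^{-1}(\sN_i)$ and $\sN_{i+1}=\psi(\sM_i)$. These are decreasing chains of coherent submodules, and they commute with localization and \'etale base change.

\emph{The chains stabilize.} If $\sN_i=\sN_{i+1}$ on an open set, then $\sN_{i+1}=\sN_{i+2}$ there. So the supports of $\sN_i/\sN_{i+1}$ decrease. After dropping finitely many terms, we may assume that they all equal one closed set. Suppose that this set is nonempty, and localize at one of its generic points. We obtain modules $M_i,N_i$ over $W_m(A)$, with $A$ local, such that every $N_i/N_{i+1}$ is nonzero and of finite length.

Choose elements $y_1,\dots,y_l$ generating an ideal of definition of $A$ such that $[y_k]N_0\subset N_1$ for all $k$. Let $y$ be one of them. We claim that $[y]^2N_0\subset N_i$ for all $i$. If this holds for $i$, then
\[
\phi([y]M_0)\subset[y]^pN_0\subset N_i,
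\]
so that $[y]M_0\subset M_i$. Therefore $[y]^2N_0\subset[y]N_1=\psi([y]M_0)\subset N_{i+1}$, and the claim follows. Thus all the $N_i$ contain $\sum_k[y_k]^2N_0$, which has finite colength in $N_0$. This contradicts the strict decrease of the $N_i$.

Let $\sM_\infty$ and $\sN_\infty$ be the stable terms. They satisfy $\phi(\sM_\infty)\subset\sN_\infty=\psi(\sM_\infty)$.

\emph{The kernel lies in $\sM_\infty$.} If $v$ is a section of $\sM_i$ with $\phi(v)=\psi(v)$, then $\phi(v)\in\sN_{i+1}$, so $v\in\sM_{i+1}$.

\emph{Surjectivity.} We may assume $X=\Spec A$. Choose generators $b_1,\dots,b_l$ of $\sN_\infty$ and sections $v_i$ of $\sM_\infty$ with $\psi(v_i)=b_i$. Write $\phi(v_i)=\sum_kc_{ik}b_k$. Then
\[
(\phi-\psi)\Bigl(\sum_iw_iv_i\Bigr)=\sum_k\Phi(w)_k\,b_k,\qquad\text{where }\ \Phi(w)_k=\sum_ic_{ik}\sigma(w_i)-w_k.
\]
The map $\Phi$ is an endomorphism of the smooth $A$-group scheme $(W_m)^l$ which induces $-1$ on the Lie algebra. So it is \'etale. It is surjective because the geometric fibers of $(W_m)^l$ are connected. Hence $\phi-\psi$ maps $\sM_\infty$ onto $\sN_\infty$ in the \'etale topology.
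\end{proof}

\subsection{Proof of the main theorem}
The following is a precise form of Theorem \ref{A}.

\begin{thm}\label{thm:three}
There are two term complexes $\sZ^\bullet$ and $\sP^\bullet$ of coherent $W_m\sO_X$-modules with linear differentials, a $\sigma$-linear map $\iota\colon\sZ^\bullet\to\sP^\bullet$ and a linear map $C\colon\sZ^\bullet\to\sP^\bullet$ with the following properties.
\begin{enumerate}
\item On $\sH^0$ they induce $\iota,C\colon u_*\sZ_D\to u_*\sP_D$. The sheaves $\sH^1(\sZ^\bullet)$ and $\sH^1(\sP^\bullet)$ are supported on $Z$.
\item The complex
\[
W_m\sG^q_D:=\operatorname{Cone}(\iota-C)[-1]=\bigl[\sZ^0\to\sZ^1\oplus\sP^0\to\sP^1\bigr]
\]
is quasi-isomorphic to $\sK_D$. It is therefore a coherent model of $\Fil_DH^{q+1}_m$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:bound} to the members of a finite affine cover of $X$. On each member, the ideal $([x_1]^e,\dots,[x_s]^e)$ has zero locus $Z$. So $\sQ_D$ is annihilated by a power $\sJ$ of the ideal of $Z_{\rm red}$ in $W_m\sO_X$.

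Let $\sM\subset R^1u_*\sZ_D$ be the submodule annihilated by $\sJ$. It contains $\sQ_D$, and it is coherent by Lemma \ref{lem:coh}. The submodule $\sN\subset R^1u_*\sP_D$ generated by $\iota(\sM)$ and $C(\sM)$ is also coherent. Lemma \ref{lem:stable} gives an exact sequence
\begin{equation}\label{eq:res}
0\to\sQ_D\to\sM_\infty\xrightarrow{\,\iota-C\,}\sN_\infty\to0
\end{equation}
with $\iota(\sM_\infty)\subset\sN_\infty=C(\sM_\infty)$.

Now choose a finite affine cover of $X^\circ$. Let $(\check\sZ^\bullet,\partial)$ and $(\check\sP^\bullet,\partial)$ be the direct images on $X$ of the \v Cech resolutions of $\sZ_D$ and $\sP_D$. Since $X$ is separated, these complexes of quasi-coherent modules compute $Ru_*\sZ_D$ and $Ru_*\sP_D$. The maps $\iota$ and $C$ act on them termwise.

A quasi-coherent module is the union of its coherent submodules. So there is a coherent module of cocycles $\sZ^1\subset\check\sZ^1$ whose image in $R^1u_*\sZ_D$ is $\sM_\infty$. Let $\sP^1\subset\check\sP^1$ be generated by $\iota(\sZ^1)$ and $C(\sZ^1)$. It is a coherent module of cocycles whose image in $R^1u_*\sP_D$ is $\sN_\infty$. Put
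\[
\sZ^0=\partial^{-1}(\sZ^1)\subset\check\sZ^0,\qquad\sP^0=\partial^{-1}(\sP^1)\subset\check\sP^0.
\]
The module $\sZ^0$ is an extension of a quasi-coherent submodule of $\sZ^1$ by $u_*\sZ_D$, so it is coherent by Lemma \ref{lem:coh}. The same holds for $\sP^0$. Both $\iota$ and $C$ map $\sZ^\bullet$ to $\sP^\bullet$. By construction,
\[
\sH^0(\sZ^\bullet)=u_*\sZ_D,\quad\sH^1(\sZ^\bullet)=\sM_\infty,\quad\sH^0(\sP^\bullet)=u_*\sP_D,\quad\sH^1(\sP^\bullet)=\sN_\infty.
\]
This proves (1).

Write $\sG=W_m\sG^q_D$. The long exact sequence of the cone and \eqref{eq:res} show that $\sH^2(\sG)=0$ and that
\[
0\to\sH^0(\sG)\to u_*\sZ_D\to u_*\sP_D\to\sH^1(\sG)\to\sQ_D\to0
\]
is exact. The inclusions into the \v Cech complexes give a morphism $\sG\to Ru_*[\sZ_D\to\sP_D]$. It maps this sequence to \eqref{eq:five} and is the identity on $u_*\sZ_D$, $u_*\sP_D$ and $\sQ_D$. Hence it is bijective on $\sH^0$ and $\sH^1$, and so $\sG\simeq\sK_D$. Lemma \ref{lem:model} finishes the proof.
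\end{proof}

\section{The two term complex for large modulus}\label{sec:two}

In this section we assume that $j$ is affine. We show that the obstruction classes die after a bounded increase of the modulus. To obtain the order $p^m$, we need a partition of unity in Witt vectors with controlled poles.

\begin{lem}\label{lem:unity}
Let $X$ be affine, and let $x_1,\dots,x_s$ and $e$ be as in \S\ref{sec:bound}. There is an integer $c\ge1$ such that for every $m$ one can write
\[
1=\sum_{i=1}^s[x_i]^ew_i\qquad\text{with }w_i\in H^0(X^\circ,\Fil_{cp^{m-1}E}W_m\sO_U).
\]
\end{lem}

\begin{proof}
The scheme $U$ is affine and contained in $X^\circ$, so the $x_i$ generate the unit ideal of $\sO(U)$. Write $1=\sum y_i$, where $y_i=x_i^{se}f_i$ and $f_i\in\sO(U)$. Choose $c\ge1$ such that every $f_i$ is a section of $\sO(cE)$.

Consider the vectors in $W_m(\F_p[Y_1,\dots,Y_s])$ whose $n$-th coordinate is homogeneous of degree $p^n$ for $0\le n<m$. They form a subgroup, by the homogeneity of the Witt addition polynomials. Induction along the $V$-filtration shows that this subgroup is generated by the $V^n[Y^\alpha]$ with $|\alpha|=p^n$. It contains $[Y_1+\dots+Y_s]$. Substituting $y_i$ for $Y_i$, we see that $1$ is an integral linear combination of the $V^n[y^\alpha]$ with $|\alpha|=p^n$.

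For each such $\alpha$ there is an $i$ with $s\alpha_i\ge p^n$. Then $y^\alpha=x_i^{ep^n}g$, where $g\in Af^\alpha$ is a section of $\sO(cp^nE)$. Hence $V^n[y^\alpha]=[x_i]^eV^n[g]$, and $V^n[g]$ lies in $\Fil_{cp^{m-1}E}W_m\sO_U$.
\end{proof}

\begin{cor}\label{cor:die}
In the situation of Lemma \ref{lem:unity}, the maps
\[
R^1u_*\sP_D\to R^1u_*\sP_{D+cp^{m-1}E},\qquad R^1u_*\sZ_D\to R^1u_*\sZ_{D+cp^mE}
\]
vanish on all local sections which are annihilated by $[x_1]^e,\dots,[x_s]^e$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:known}(2), multiplication by $w_i$ maps $\sP_D$ to $\sP_{D+cp^{m-1}E}$. Multiplication by $\sigma(w_i)\in\Fil_{cp^mE}W_m\sO_U$ preserves $Z_1W_m\Omega^q_U$, so it maps $\sZ_D$ to $\sZ_{D+cp^mE}$. In both cases, the inclusion of sheaves is the sum over $i$ of the action of $[x_i]^e$ followed by this multiplication. Now apply $R^1u_*$.
\end{proof}

For general $X$, we fix a finite affine cover and let $c$ be the maximum of the constants given by Lemma \ref{lem:unity}. It does not depend on $q$, $m$ or $D$. Part (1) of the next result is Theorem \ref{B}.

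\begin{thm}\label{thm:two}
Assume that $j$ is affine.
\begin{enumerate}
\item Let $D+cp^mE\le D^+\le pD$. Then $W_m\sF^q_{D,D^+}$ is a coherent model of $\Fil_DH^{q+1}_m$. Moreover, the following sequence is exact on $X$:
\begin{equation}\label{eq:plus}
0\to Z_1\Fil_{D^+}W_m\Omega^q_U\to\Fil_{D,D^+}W_m\Omega^q_U\xrightarrow{F^{m-1}d}B_m\Fil_D\Omega^{q+1}_U\to0.
\end{equation}
\item Let $D\ge cp^mE$. Then there is a distinguished triangle $W_m\sF^q_D\to\sK_D\to\sT_D[-1]\xrightarrow{+}$ on $X$. In particular, $W_m\sF^q_D$ with its natural map to $Rj_*W_m\Omega^q_{U,\log}$ is a coherent model if and only if
\[
F^{m-1}d\colon\Fil_DW_m\Omega^q_U\to B_m\Fil_D\Omega^{q+1}_U
\]
is surjective on $X$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\sP^+$ be the restriction of $\Fil_{D,D^+}W_m\Omega^q_U$ to $X^\circ$. Proposition \ref{prop:known}(4) gives $\sP^+=\sP_D+\sZ_{D^+}$ and an exact sequence
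\begin{equation}\label{eq:plus0}
0\to\sZ_{D^+}\to\sP^+\to\sB_{m,D}\to0.
\end{equation}
In particular $\sP^+$ is a coherent submodule of $\sigma_*\sP_{D^+}$. So both terms of $W_m\sF^q_{D,D^+}$ are coherent by Lemma \ref{lem:coh}.

Since $D^+/p\le D$, we have $C(\sZ_{D^+})\subset\sP_D$. Thus $\sF^+=[\sZ_{D^+}\xrightarrow{1-C}\sP^+]$ is a complex containing $\sF=[\sZ_D\to\sP_D]$. The differential of the quotient is the natural map
\[
\sZ_{D^+}/\sZ_D\to(\sP_D+\sZ_{D^+})/\sP_D,
\]
which is bijective because $\sZ_{D^+}\cap\sP_D=\sZ_D$. So $\sF\to\sF^+$ is a quasi-isomorphism.

By \eqref{eq:five}, the map $\sQ_D\to\sQ(\sF^+)$ is then surjective. It is also zero, by Theorem \ref{thm:bound} and Corollary \ref{cor:die}. Hence $\sQ(\sF^+)=0$, and
\[
W_m\sF^q_{D,D^+}\simeq\tau_{\le1}Ru_*\sF^+\simeq\sK_D.
\]
The first assertion now follows from Lemma \ref{lem:model}.

Next, compare \eqref{eq:plus0} with \eqref{eq:ZB}. The boundary map $u_*\sB_{m,D}\to R^1u_*\sZ_{D^+}$ factors through $\sT_D$. It is zero, again by Theorem \ref{thm:bound} and Corollary \ref{cor:die}. This proves \eqref{eq:plus}.

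(2) By \eqref{eq:five} and \eqref{eq:T}, it suffices to show that $\sQ_D=\sT_D$. We may work on a member of the affine cover. Let $\eta$ be a local section of either sheaf. It is annihilated by all the $[x_i]^e$, and so is its image under the linear map $C\colon R^1u_*\sZ_D\to R^1u_*\sP_{D/p}$. Our hypothesis gives $D/p+cp^{m-1}E\le D$. By Corollary \ref{cor:die}, we get $C(\eta)=0$ in $R^1u_*\sP_D$. So $\iota(\eta)=(\iota-C)(\eta)$, and $\eta$ belongs to both sheaves.
\end{proof}

The following example shows that the second term of $W_m\sF^q_D$ really has to be enlarged, even when $X$ is smooth and $D$ is large.

\begin{exm}\label{ex:lines}
Let $X=\Spec\F_p[x,y]$, $f=xy(x+y)$ and $U=X_f$. Let $X^\circ$ be the complement of the origin. Take $q=0$, $m=1$ and $D=(pn-1)E$ with $n\ge1$. The $p$-th power map identifies $\sO((n-1)E)$ with $\sZ_D$, and $\iota-C$ becomes $g\mapsto g^p-g$.

The group $H^1(X^\circ,\sO)$ has the basis $x^{-i}y^{-k}$ with $i,k\ge1$, so it lives in degrees $\le-2$. The \v Cech cocycle $g=f^{1-n}/(xy)$ defines a nonzero class in $H^1(X^\circ,\sO((n-1)E))$. On the other hand,
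\[
f^{pn-1}g^p=\frac{f^{p-1}}{(xy)^p}\qquad\text{and}\qquad f^{pn-1}g=\frac{f^{(p-1)n}}{xy}
\]
are homogeneous of degrees $\ge-1$. So both $g^p$ and $g$ vanish in $H^1(X^\circ,\sO(D))$, and $H^0(X,\sQ_D)\ne0$. Since $X$ is affine, $\HH^2(X,W_1\sF^0_D)=0$. It follows that $\HH^1(X,W_1\sF^0_D)\to\Fil_DH^1(U,\Z/p)$ is not surjective.
\end{exm}

\section{Optimality}\label{sec:sharp}

In this section we prove Theorem \ref{C}. A two term description would force every class to become a norm after a constant field extension. We construct classes for which this fails.

\begin{lem}\label{lem:norm}
Let $X$ be affine of finite type over a finite field $k$. Suppose that for all finite extensions $k'/k$ we are given homomorphisms
\[
\rho\colon\Fil_DH^{q+1}_m(U_{k'})\to\F_p
\]
which are Galois invariant, compatible with extension of $k'$, and not all zero. Then $\Fil_DH^{q+1}_m$ has no two term description.
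\end{lem}

\begin{proof}
Suppose that $\sG$ gives one. As $X_{k'}$ is affine, $\Fil_DH^{q+1}_m(U_{k'})$ is functorially a quotient of $\sG^1(X_{k'})$. Choose $k_1$ and $g\in\sG^1(X_{k_1})$ with $\rho(g)\neq0$. Let $k_2/k_1$ be the extension of degree $p$, with Galois group $\Gamma$. Choose $\lambda\in W_l(k_2)$ with $\sum_{\gamma\in\Gamma}\gamma(\lambda)=1$. Over $k_2$ we have $g=\sum_\gamma\gamma(\lambda g)$. Hence $\rho(g)=p\,\rho(\lambda g)=0$, a contradiction.
\end{proof}

We fix an ordinary elliptic curve $\Sigma_0$ over a finite field $k$. After enlarging $k$, it has a nonzero regular form $\omega_0$ with $C\omega_0=\omega_0$. For each $m$ there is a class $\chi_m\in H^1(\Sigma_{0,\bar k},\Z/p^m)$ which is nonzero modulo $p$, and it is defined over a finite extension of $k$. Its image $\eta_0$ in $H^1(\Sigma_{0,\bar k},\sO)$ is nonzero by Artin--Schreier theory. Since the genus is one, Serre duality gives $\langle\eta_0,\omega_0\rangle\ne0$.

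We also recall that on a smooth projective curve, the residue pairing between r\'epartitions and rational forms satisfies
\begin{equation}\label{eq:adj}
\langle\eta^p,\omega\rangle=\langle\eta,C\omega\rangle^p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
(1) \emph{The variety.} Choose $\ell>pn$ prime to $p$. Let $g\colon\Sigma\to\Sigma_0$ be the cover of smooth projective curves obtained by extracting an $\ell$-th root of a uniformizer at the origin. It is totally ramified at a rational point $S$. The form $\omega=g^*\omega_0$ satisfies $C\omega=\omega$ and vanishes at $S$ to order $\ell-1\ge pn$. Put
\[
Y=\Spec\bigoplus_{i\ge0}H^0(\Sigma,\sO(iS))\,t^i,\qquad X=Y\times\Spec k[z_1^{\pm1},\dots,z_q^{\pm1}].
\]
The surface $Y$ is normal. The complement $Y^\circ$ of its vertex is the $\G_m$-torsor over $\Sigma$ defined by the algebra $\bigoplus_{i\in\Z}\sO(iS)t^i$. We take $X^\circ=Y^\circ\times\G_m^q$, with its affine projection $\pi\colon X^\circ\to\Sigma$. The divisor $E=\dv(t)$ is prime, and it restricts to $\pi^*S$ on $X^\circ$. Its complement is $U=(\Sigma\setminus S)\times\G_m^{q+1}$.

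\emph{The homomorphism.} Choose $\varpi\in k(\Sigma)$ with $d\varpi\neq0$. Expand a $q$-form $\alpha$ on the generic fiber of $\pi$ in the basis given by $\dlog\varpi$, $\dlog t$ and the $\dlog z_i$. Let $\mathrm r(\alpha)\in k(\Sigma)$ be the coefficient of $t^0z^0\dlog z_1\wedge\dots\wedge\dlog z_q$. Then $\mathrm r$ maps $\pi_*\Fil_{iE}\Omega^q_U$ to $\sO_\Sigma(iS)$ for every $i$.

The map $\mathrm r$ kills exact forms, since the image of $z_i\partial/\partial z_i$ has no term in $z^0$. The inverse Cartier operator raises the coefficients in our basis to the $p$-th power. So $\mathrm r(\alpha)=\mathrm r(C\alpha)^p$ for closed $\alpha$. All this remains true on schemes \'etale over $\Sigma$. Thus $\mathrm r\circ C$ in degree zero and $\mathrm r$ in degree one define a map of complexes
\begin{equation}\label{eq:r}
\pi_*W_1\sF^q_{pnE}\to\bigl[\sO_\Sigma(nS)\xrightarrow{\,h\mapsto h^p-h\,}\sO_\Sigma(pnS)\bigr].
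\end{equation}

Now let $0\le D\le np^mE$. Then $R^{m-1}$ maps $W_m\sF^q_D$ to $W_1\sF^q_{pnE}$. By Theorem \ref{thm:Maj} on $X^\circ$ and \eqref{eq:r}, a class $\chi\in\Fil_DH^{q+1}_m(U_{k'})$ gives a class $\eta\in H^1(\Sigma_{k'},\sO(nS))$ such that $\eta^p=\eta$ in $H^1(\Sigma_{k'},\sO(pnS))$. The form $\omega$ is a section of $\Omega^1_\Sigma(-pnS)$, so it pairs with both groups. Put $\rho(\chi)=\langle\eta,\omega\rangle\in k'$. By \eqref{eq:adj},
\[
\rho(\chi)=\langle\eta^p,\omega\rangle=\rho(\chi)^p.
\]
So $\rho$ takes values in $\F_p$. It is Galois equivariant, hence invariant, and it is compatible with extension of $k'$.

\emph{Nonvanishing.} Consider the class
\[
\chi=\pi^*g^*\chi_m\cup\dlog[z_1]\cdots\dlog[z_q]\in H^{q+1}_m(X^\circ_{k'}),
\]
where $k'$ is a field of definition of $\chi_m$. Its restriction to $U_{k'}$ lies in $\Fil_D$ for every $D\ge0$. The associated class $\eta$ is, up to sign, the image of $g^*\eta_0$. Therefore $\rho(\chi)=\pm\ell\langle\eta_0,\omega_0\rangle\neq0$, and Lemma \ref{lem:norm} applies.

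(2) Take the same $X$, and take $X^\circ$ as the regular open subscheme. The composite of $\rho$ with the restriction $H^{q+1}_m(X^\circ_{k'})\to\Fil_0H^{q+1}_m(U_{k'})$ is nonzero on $\chi$. So Lemma \ref{lem:norm} applies again.

(3) Embed $\Sigma_0$ as a cubic in $\PP^2$. Let $E\subset X=\A^3$ be its cone, and let $X^\circ$ and $E^\circ$ be the complements of the origin in $X$ and $E$. For a smooth divisor $\Delta$ in a smooth variety, with complementary immersion $j$, we have $R^1j_*\G_m=0$. Since $W_m\Omega^1_{\log}=\G_m/p^m$, we obtain the residue sequence
\[
0\to W_m\Omega^1_{\log}\to j_*W_m\Omega^1_{\log}\to(\Z/p^m)_\Delta\to0.
\]
By Theorem \ref{thm:Maj} and Proposition \ref{prop:known}(6), $\Fil_0H^2_m(U_{k'})=H^1(X^\circ_{k'},j_*W_m\Omega^1_{\log})$. Consider the maps
\[
\Fil_0H^2_m(U_{k'})\to H^1(E^\circ_{k'},\Z/p)\to H^1(E^\circ_{k'},\sO)\to H^1(\Sigma_{0,k'},\sO).
\]
The first is the residue modulo $p$, and the last is the projection onto degree zero. The composite takes values in the Frobenius invariant classes. By \eqref{eq:adj}, pairing with $\omega_0$ gives a Galois invariant homomorphism $\rho$ to $\F_p$.

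To see that $\rho\neq0$ for some $k'$, it suffices to lift $\chi_m$ through the residue map of $(\PP^2,\Sigma_0)$ and pull the lift back to $X^\circ$. The obstruction to lifting over $\bar k$ lies in $H^2(\PP^2_{\bar k},W_m\Omega^1_{\log})$, and we claim that this group is zero. By d\'evissage we may take $m=1$. The sheaf $B_1\Omega^1=\sigma_*\sO/\sO$ has no cohomology on $\PP^2_{\bar k}$. So $C$ identifies $H^i(Z_1\Omega^1)$ with $H^i(\Omega^1)$, which is $\bar k$ for $i=1$ and zero for $i=2$. On $H^1$, the map $1-C$ has the form $h\mapsto\lambda h^p-h$, so it is surjective. This proves the claim. A lift over $\bar k$ descends to a finite field, and Lemma \ref{lem:norm} applies.
\end{proof}

\section{Applications}\label{sec:app}

We now deduce the three consequences announced in the introduction.

\subsection{Finiteness over finite fields}
As in \cite[\S5.2]{Maj}, let $\Br^{\rm div}(X|D)$ be the group of classes in $\Br(U)$ whose restriction to each $K_i$ lies in $\Fil_{n_i}\Br(K_i)$.

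\begin{cor}\label{cor:finite}
Let $X$ be a normal proper variety over a finite field. For all $U,D,q,m$, the groups $\Fil_DH^{q+1}_m(U)$ and ${}_{p^m}\!\Br^{\rm div}(X|D)$ are finite. In particular, $H^1(X_{\rm reg},W_m\Omega^q_{\log})$ and ${}_{p^m}\!\Br(X_{\rm reg})$ are finite.
\end{cor}

\begin{proof}
A coherent $W_m\sO_X$-module is a finite successive extension of coherent $\sO_X$-modules, so its cohomology groups are finite. Hence $\HH^1(X,W_m\sG^q_D)$ is finite, and Theorem \ref{thm:three} gives the first assertion.

The exact sequence $0\to\G_m\xrightarrow{p^m}\G_m\to W_m\Omega^1_{\log}\to0$ gives a surjection $H^2_m(U)\to{}_{p^m}\!\Br(U)$ and isomorphisms $H^2_m(K_i)\cong{}_{p^m}\!\Br(K_i)$. So ${}_{p^m}\!\Br^{\rm div}(X|D)$ is a quotient of $\Fil_DH^2_m(U)$. For the last assertion, take $U=X_{\rm reg}$.
\end{proof}

\subsection{Graded quotients}

\begin{cor}\label{cor:graded}
Assume that $j$ is affine. Let $0\le D_1\le D$ satisfy $D+cp^mE\le pD_1$. Then $F^{m-1}d$ induces an injection
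\[
\frac{\Fil_DH^{q+1}_m(U)}{\Fil_{D_1}H^{q+1}_m(U)}\hookrightarrow H^0\Bigl(X,\frac{B_m\Fil_D\Omega^{q+1}_U}{B_m\Fil_{D_1}\Omega^{q+1}_U}\Bigr).
\]
It is an isomorphism if $X$ is affine.
\end{cor}

\begin{proof}
Theorem \ref{thm:two}(1) applies to both $D$ and $D_1$ with $D^+=D+cp^mE$. The complexes $W_m\sF^q_{D_1,D^+}\subset W_m\sF^q_{D,D^+}$ agree in degree zero. By \eqref{eq:plus}, their quotient is the sheaf on the right, placed in degree one. The long exact hypercohomology sequence gives the injection and embeds its cokernel in $\HH^2(X,W_m\sF^q_{D_1,D^+})$. The last group vanishes if $X$ is affine.
\end{proof}

\subsection{Ramification along traits}

\begin{cor}\label{cor:trait}
Assume that $X\setminus U$ is the support of an effective Cartier divisor $H$, and fix $q$ and $m$. There is an integer $b$ with the following property. Let $D$ be any effective Cartier divisor supported on $E$. Let $\sO_L$ be an $F$-finite Henselian discrete valuation ring with valuation $v$, and let $f\colon\Spec\sO_L\to X$ send the generic point into $U$. Then
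\[
f^*\Fil_DH^{q+1}_m(U)\subset\Fil_nH^{q+1}_m(L),\qquad\text{where }n=v(f^*(D+bH)).
\]
\end{cor}

\begin{proof}
Using a finite cover, we may assume that $X=\Spec A$ and $H=\dv(h)$. We apply Theorem \ref{thm:two}(1) to the modulus $D+cp^mH$, with $D^+=D+2cp^mH$. Since $X$ is affine, it shows that every class in $\Fil_DH^{q+1}_m(U)$ is represented by a form $\omega\in H^0(X,\Fil_{D^+}W_m\Omega^q_U)$.

The group $\Lambda$ of Cartier divisors supported on $E$ is finitely generated. Choose effective representatives for the finite group $\Lambda/p^{m-1}\Lambda$, and choose $b_0$ such that they are all at most $b_0H$. Then there is a $G\in\Lambda$ with $D^+\le p^{m-1}G\le D^++b_0H$. By Lemma \ref{lem:coh}, there is also a $b_1$ such that $[h]^{b_1}\Fil_0W_m\Omega^q_U$ lies in the image of $W_m\Omega^q_X$. Neither $b_0$ nor $b_1$ depends on $D$.

Let $g$ be an equation of $G$ near the image of the closed point. Then $[g]\omega$ lies in $\Fil_0W_m\Omega^q_U$ there. With $b=2cp^m+b_0+p^{m-1}b_1$, we get
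\[
f^*\omega\in[f^*(gh^{b_1})]^{-1}W_m\Omega^q_{\sO_L}\subset\Fil_nW_m\Omega^q_L.
\]
We conclude by applying Theorem \ref{thm:Maj} to $\Spec\sO_L$.
\end{proof}

\begin{thebibliography}{KLS}

\bibitem[BB]{BB} M. Blickle, G. B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011), 85--123.

\bibitem[Gab]{Gab} O. Gabber, \emph{Notes on some $t$-structures}, in: Geometric aspects of Dwork theory, Vol.~II, de Gruyter, 2004, 711--734.

\bibitem[GK]{GK} R. Gupta, A. Krishna, \emph{Idele class groups with modulus}, Adv. Math. \textbf{404} (2022); arXiv:2101.04609.

\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{12} (1979), 501--661.

\bibitem[Kat]{Kat} K. Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989), 101--131.

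\bibitem[KLS]{KLS} K. Kato, I. Leal, T. Saito, \emph{Refined Swan conductors mod $p$ of one-dimensional Galois representations}, Nagoya Math. J. \textbf{236} (2019), 134--182.

\bibitem[KR]{KR} K. Kato, H. Russell, \emph{Modulus of a rational map into a commutative algebraic group}, Kyoto J. Math. \textbf{50} (2010), 607--622.

\bibitem[KS1]{KS1} M. Kerz, S. Saito, \emph{Lefschetz theorem for abelian fundamental group with modulus}, Algebra Number Theory \textbf{8} (2014), 689--701.

\bibitem[KS2]{KS2} M. Kerz, S. Saito, \emph{Chow group of $0$-cycles with modulus and higher-dimensional class field theory}, Duke Math. J. \textbf{165} (2016), 2811--2897.

\bibitem[KM]{KM} A. Krishna, S. Majumder, \emph{Kato's ramification filtration via de Rham--Witt complex and applications}, arXiv:2601.12177.

\bibitem[LZ]{LZ} A. Langer, T. Zink, \emph{De Rham--Witt cohomology for a proper and smooth morphism}, J. Inst. Math. Jussieu \textbf{3} (2004), 231--314.

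\bibitem[Maj]{Maj} S. Majumder, \emph{On Kato's ramification filtration}, arXiv:2501.00931.

\end{thebibliography}

\end{document}
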